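\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title{The cohomology groups of all generalized $12$-fold tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the integer cohomology of the hull of every generalized $12$-fold tiling. These cut and project tilings depend on two real parameters, and we show that exactly $39$ types of cohomology occur, giving the type for each value of the parameters. The maximal cohomology is $H^1=\Z^{19}$, $H^2=\Z^{315}$. This disproves a conjecture of B\'edaride, G\"ahler and Lecuona, which predicted $\Z^{25}$ and $\Z^{564}$, and it corrects their description of $H^1$. We also prove that the predicted ranks are the maximal ones for the arrangement of $24$ lines used in their computations, which is not the arrangement of the tiling.
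\end{abstract}

\section{Introduction}

The translates of a tiling of the plane, together with their limits, form a compact space called the hull of the tiling. Its \v Cech cohomology is one of the basic invariants of aperiodic order; see \cite{Sadun} for an introduction. For cut and project tilings with polygonal windows, the work of Forrest, Hunton and Kellendonk \cite{FHK}, Kalugin \cite{Kal}, and G\"ahler, Hunton and Kellendonk \cite{GHK} expresses these groups through the incidences of an arrangement of lines. When the tiling varies in a family, the lines move, and the problem is to control all the ways in which they can meet.

We solve this problem for the generalized $12$-fold tilings, whose hulls $\Omega_\gamma$ depend on a parameter $\gamma=(\gamma_1,\gamma_2)\in\R^2$. Throughout the paper we write
\[
G=\Z[\sqrt3],\qquad M=\R/G,\qquad A=\{0,a,-a\},\qquad B=\{0,b,-b\},
\]
where $a,b\in M$ are the classes of $\gamma_1,\gamma_2$. Note that $M$ is a $G$-module. The set $A$ has one element if $\gamma_1\in G$, two if $\gamma_1\in\frac12G\setminus G$, and three otherwise, and likewise for $B$.

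\begin{theorem}\label{main}
For every $\gamma\in\R^2$ the groups $H^k(\Omega_\gamma,\Z)$ are free, $H^0=\Z$, and the following hold.
\begin{enumerate}
\item The rank of $H^1$ is $1+3|A|+3|B|$.
\item The rank of $H^2$ is given by the closed formula \eqref{eq-H2}. Its value for each $\gamma$ is listed in Propositions~\ref{prop-few}, \ref{prop-families} and~\ref{prop-general}.
\item The pairs of ranks that occur are exactly the following $39$:
\[
\begin{array}{|c|l|}
\hline
\rk H^1&\rk H^2\\ \hline
7&28\\
10&63\\
13&100,\ 102,\ 108,\ 114,\ 120,\ 129\\
16&174,\ 177,\ 183,\ 198,\ 201,\ 204,\ 207,\ 213\\
19&216,\ 232,\ 249,\ 252,\ 258,\ 261,\\
&\text{and all multiples of $3$ from $267$ to $315$}\\ \hline
\end{array}
\]
\item The maximum $H^1=\Z^{19}$, $H^2=\Z^{315}$ is attained if and only if neither $k\gamma_1+m\sqrt3\gamma_2$ nor $k\gamma_2+m\sqrt3\gamma_1$ lies in $G$ for any nonzero $(k,m)\in\Z^2$ with $|k|\le4$ and $|m|\le2$.
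\end{enumerate}
\end{theorem}

The closest earlier work is that of B\'edaride, G\"ahler and Lecuona \cite{BGL}, who began the study of the cohomology of the whole family. They showed that the groups are free, gave a chart for the rank of $H^1$ with values up to $25$, and found the rank of $H^2$ by computer when the chart gives $\rk H^1\le13$. They conjectured that the maximal cohomology is $H^1=\Z^{25}$, $H^2=\Z^{564}$ \cite[Conjecture~2]{BGL}.

Theorem~\ref{main} shows that this conjecture is false. It also contradicts their chart, since the ranks $22$ and $25$ do not occur. The main cause is a sign in their list of singular lines, which we locate in Section~\ref{sec-disc}. There we also prove that $25$ and $564$ are the maximal ranks for the lines on their list, so the conjecture is settled in both readings. For $\gamma\in(\frac12G)^2$ we recover the ranks $28$, $63$, $100$ and $129$ of \cite[Section~4.2]{BGL}, on the same sets of parameters. None of our proofs uses a computer.

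\subsection{Background on the cohomology of projection tilings}

Consider a cut and project scheme whose physical and internal spaces are planes. Its lattice projects injectively onto a dense subgroup $\Delta_0\cong\Z^4$ of the internal plane. Suppose that the window is a finite union of polygons, and that the line supporting each edge has a stabilizer of rank $2$ in $\Delta_0$. Such a stabilizer is dense in the direction of its line, so the translates of an edge cover whole lines. The scheme is then almost canonical and rational in the sense of \cite{GHK}.

The $\Delta_0$-translates of the supporting lines are the \emph{singular lines}. Let $L_1$ be the number of their orbits, and let $\Gamma^\alpha$ be the stabilizer of the lines in the orbit $\alpha$. Let $\beta:\bigoplus_\alpha\Lambda^2\Gamma^\alpha\to\Lambda^2\Delta_0$ be the natural map, and let $R$ be its rank. Finally, put
\[
e=\sum_P\bigl(m(P)-1\bigr),
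\]
where $P$ runs over the orbits of intersection points and $m(P)$ is the number of singular lines through $P$. This is the number $\sum_\alpha L_0^\alpha-L_0$ of \cite{GHK,BGL}.

\begin{theorem}[{\cite[Theorem~5.3]{GHK}, in the form of \cite[Theorem~3]{BGL}}]\label{thm-GHK}
The hull has $H^0=\Z$, $H^1=\Z^{4+L_1-R}$ and $\rk H^2=3+L_1+e-R$. The torsion of $H^2$ is isomorphic to that of $\coker\beta$.
\end{theorem}

\subsection{Background on $12$-fold tilings}\label{sub-def}

Let $E\subset\R^6$ be the plane spanned by $(\cos\frac{t\pi}6)_{t=0}^5$ and $(\sin\frac{t\pi}6)_{t=0}^5$, and let $\pi,\pi^\perp$ be the orthogonal projections onto $E$ and $E^\perp$. For $z\in\R^6$ put
\[
\sigma(z)=(\sigma_1(z),\sigma_2(z))=(z_1-z_3+z_5,\ z_2-z_4+z_6).
\]
The tiling $T(z)$ has as vertices the points $\pi(n)$ with $n\in\Z^6\cap(z+E+(0,1)^6)$. Two vertices are joined when the lattice points differ by a basis vector. This is the dual, in the sense of de Bruijn \cite{dB}, of a grid of six families of equidistant lines.

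The hull $\Omega_\gamma$ is that of $T(z)$, for any $z$ with $\sigma(z)=\gamma$ that is not singular (see Section~\ref{sub-window}). It is the space $\Omega_{E_{12}^\gamma}$ of \cite{BGL}, with the same coordinates for $\gamma$. The tiles are rhombi, together with regular hexagons if $\gamma_1$ or $\gamma_2$ is an integer. For $\gamma=0$ one obtains Socolar's tiling \cite{Soc}, whose groups $H^1=\Z^7$ and $H^2=\Z^{28}$ appear in \cite{GHK}.

\subsection{Organization of the paper}

We compute $L_1$, $R$ and $e$ in the following steps.
\begin{enumerate}
\item In Section~\ref{sec-tilings} we describe the facets of the window by linear forms with coefficients in $G$.
\item In Section~\ref{sec-lines} we deduce the singular lines, and hence $H^1$.
\item In Section~\ref{sub-formula} we reduce the computation of $e$ to at most $18$ words of four binary letters. We evaluate these words for all parameters in the rest of Section~\ref{sec-points}.
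\item In Section~\ref{sec-disc} we compare our lines with those of \cite{BGL}.
\end{enumerate}

\section{The $12$-fold tilings}\label{sec-tilings}

\subsection{Algebra}

We use the coordinates
\[
(p_0,p_1,p_2)=(z_1,z_5,-z_3),\qquad (q_0,q_1,q_2)=(-z_4,z_2,z_6),
\]
with indices modulo $3$. This change preserves $\Z^6$ and moves the unit cube by an integer vector, so from now on $[0,1]^6$ denotes the unit cube in the new coordinates. We have $\sigma_1=\sum p_j$ and $\sigma_2=\sum q_j$. With $\omega=e^{2\pi i/3}$, the plane $E$ is given by
\[
p_j=\operatorname{Re}(\lambda\omega^{-j}),\qquad q_j=\operatorname{Re}(i\lambda\omega^{-j}),\qquad\lambda\in\mathbb C.
\]
As in \cite{BGL}, $\ker\sigma=E\oplus F^\perp$, where $F^\perp\subset E^\perp$ is the Galois conjugate of $E$. Put $L=\Z^6\cap\ker\sigma$ and $\Delta_0=\pi^\perp(L)$. Our main tools are the six linear forms
\[
x_j=\sqrt3\,p_j-q_{j+1}+q_{j+2},\qquad y_j=\sqrt3\,q_j+p_{j+1}-p_{j+2}.
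\]

\begin{lemma}\label{lem-forms}
The forms $x_j,y_j$ vanish on $E$ and satisfy
\begin{equation}\label{eq-rel}
\begin{aligned}
\sqrt3\,x_j+y_{j+1}-y_{j+2}&=\sigma_1,&\qquad x_0+x_1+x_2&=\sqrt3\,\sigma_1,\\
\sqrt3\,y_j-x_{j+1}+x_{j+2}&=\sigma_2,& y_0+y_1+y_2&=\sqrt3\,\sigma_2.
\end{aligned}
\end{equation}
The map $(X,Y)=(x_0,y_1)$ identifies $F^\perp$ with $\R^2$, and both $L$ and $\Delta_0$ with $G^2$. On $F^\perp$, the forms $x_0,y_1,x_2,y_0,x_1,y_2$ are, in this order,
\begin{equation}\label{eq-six}
X,\quad Y,\quad X+\sqrt3Y,\quad-\sqrt3X-2Y,\quad-2X-\sqrt3Y,\quad\sqrt3X+Y.
\end{equation}
\end{lemma}
\begin{proof}
The vanishing follows from $\omega^{-1}-\omega^{-2}=-i\sqrt3$, and \eqref{eq-rel} follows by substitution. The integers $p_0,p_2,q_1,q_2$ are free coordinates on $L$. Since $x_0=(q_2-q_1)+\sqrt3p_0$ and $y_1=(p_2-p_0)+\sqrt3q_1$, the map $L\to G^2$ is bijective. Solving \eqref{eq-rel} with $\sigma=0$ gives \eqref{eq-six}.
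\end{proof}

In particular $\pi^\perp$ is injective on $L$ with dense image in $F^\perp$. By Galois conjugation the same holds for $\pi$ and $E$. Thus $(E\oplus F^\perp,L)$ is a cut and project scheme.

We place the six forms at the vertices of a hexagon, in the cyclic order $x_0,y_1,x_2,y_0,x_1,y_2$.

\begin{corollary}\label{cor-index}
Each of the six forms maps $\Delta_0$ onto $G$. If two forms are at distance $1$, $2$ or $3$ on the hexagon, they define a surjective map $F^\perp/\Delta_0\to M^2$ whose kernel has order $1$, $3$ or $4$ respectively.
\end{corollary}
\begin{proof}
By \eqref{eq-six}, the determinant of the two forms is $\pm1$, $\pm\sqrt3$ or $\pm2$. The order of the kernel is the absolute value of its norm. The case of determinant $\pm1$ gives the first claim.
\end{proof}

\subsection{Description of the window}\label{sub-window}

The window $W=\pi^\perp([0,1]^6)$ is a four-dimensional zonotope with $\sigma(W)=[0,3]^2$. A nonzero vector of $E$ has at most one zero coordinate, so any four generators of $W$ are independent. Hence $W$ has $2\binom63=40$ facets, one opposite pair for each triple of generators. Every facet is a translate, by an element of $\Gamma=\pi^\perp(\Z^6)$, of the parallelepiped spanned by its triple.

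Following \cite{BGL}, we call a facet \emph{long} if it is spanned by the three $p$-generators or by the three $q$-generators, and \emph{standard} otherwise. The long facets lie over the boundary of $[0,3]^2$.

\begin{lemma}\label{lem-facets}
The $18$ pairs of standard facets lie in level sets of the $18$ forms
\[
x_j+\nu\sigma_2,\qquad y_j+\nu\sigma_1,\qquad j\in\Z/3,\quad\nu\in\{0,1,-1\},
\]
with one pair for each form. All the levels belong to $G$.
\end{lemma}
\begin{proof}
These forms vanish on $E$. The three forms $x_j+\nu\sigma_2$ are
\[
\sqrt3p_j-q_{j+1}+q_{j+2},\qquad\sqrt3p_j+q_j+2q_{j+2},\qquad\sqrt3p_j-q_j-2q_{j+1}.
\]
Each vanishes on two $p$-generators and one $q$-generator, and all nine such triples occur as $j$ and $\nu$ vary. The forms $y_j+\nu\sigma_1$ account for the other nine triples. Every facet has a vertex in $\Gamma$, and the forms take values in $G$ on $\Gamma$.
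\end{proof}

Fix $\gamma$ and let $\Pi=\{z\in E^\perp:\sigma(z)=\gamma\}$, an affine plane parallel to $F^\perp$. For each $\delta\in\Z^2$ with $\delta-\gamma\in(0,3)^2$, the section $W_\delta=W\cap\sigma^{-1}(\delta-\gamma)$ is a convex polygon. For $z\in\Pi$, a lattice point $n$ gives a vertex of $T(z)$ exactly when $\pi^\perp(n)-z$ lies in the interior of the polygon $W_{\sigma(n)}$. We call $z$, and any point of $z+E$, \emph{singular} if some $\pi^\perp(n)-z$ lies on the boundary of one of these polygons.

We recall why Theorem~\ref{thm-GHK} applies to this family of polygons. Label each vertex by $\delta=\sigma(n)$. The vertices with a given label form a translate of a model set for the lattice $L$, whose window is a translate of $W_\delta$. The labelled vertices determine the edges locally. Conversely, the label changes by a known amount along each edge, and every large patch contains all the labels, so the tiling determines the labels locally.

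Now move the windows by elements of $\Delta_0$ until they are disjoint. This shifts each model set by a fixed vector and does not change the singular set. The labels may then be forgotten, since the acceptance domain of a large patch has diameter smaller than the distance between the windows. (See \cite{Wal} for this standard reduction.) Hence $\Omega_\gamma$ is homeomorphic to the hull of a model set whose window is a finite union of polygons, with the singular set defined above.

\section{Orbits of lines and $H^1(\Omega_\gamma)$}\label{sec-lines}

\subsection{Orbits of lines}

From now on we take the values of $x_j$ and $y_j$ in $M$. They are then functions on $\Pi/\Delta_0$, and they satisfy \eqref{eq-rel} with $(\sigma_1,\sigma_2)=(a,b)$.

\begin{proposition}\label{prop-lines}
A point of $\Pi$ is singular if and only if $x_j\in B$ or $y_j\in A$ for some $j$. Each equation $x_j=x$ with $x\in B$, and each equation $y_j=y$ with $y\in A$, describes exactly one orbit of lines. In particular $L_1=3|A|+3|B|\le18$.
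\end{proposition}
\begin{proof}
An edge of $W_\delta$ lies in a facet of $W$. This facet is standard, because $\delta-\gamma$ is interior to $[0,3]^2$. Let $\ell$ be its form. If $\pi^\perp(n)-z$ lies on the edge, then $\ell(z)\in G$ by Lemma~\ref{lem-facets}. For $\ell=x_j+\nu\sigma_2$ this means $x_j(z)=-\nu b$, and for $\ell=y_j+\nu\sigma_1$ it means $y_j(z)=-\nu a$.

Conversely, take a standard facet with form $\ell$, spanned for instance by two $p$-generators and one $q$-generator. In its coordinates $(t_1,t_2,t_3)\in[0,1]^3$ we have
\[
\sigma=(k+t_1+t_2,\ l+t_3)
\]
for some integers $k,l$. We can choose $s\equiv-\gamma\pmod{\Z^2}$ with $s_1\in(k,k+2)$ and $s_2\in[l,l+1]\cap(0,3)$. Then $s\in(0,3)^2$, and the facet meets $\sigma^{-1}(s)$ in a segment of positive length. So it contributes an edge to one of the polygons $W_\delta$.

It follows that one line of the family $\{z\in\Pi:\ell(z)\in G\}$ contains a segment of singular points. By Corollary~\ref{cor-index} this family is a single $\Delta_0$-orbit. The stabilizer of the line has rank $2$, so the translates of the segment cover the whole family.
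\end{proof}

If $\gamma_1$ or $\gamma_2$ is an integer, one may also wish to include the sections of $W$ over the boundary of $[0,3]^2$. Their edges lie in standard facets as well, so they give no new lines.

\subsection{First cohomology group}

The next lemma is \cite[Lemma~29]{BGL}. We reprove it in our coordinates.

\begin{lemma}\label{lem-R}
We have $R=3$, and $\coker\beta$ is free.
\end{lemma}
\begin{proof}
By \eqref{eq-six}, the stabilizers are the groups $Gv$, where $v$ is one of
\[
(1,0),\quad(1,-\sqrt3),\quad(2,-\sqrt3),\quad(0,1),\quad(\sqrt3,-1),\quad(\sqrt3,-2).
\]
Use the basis $u_1=(1,0)$, $u_2=(\sqrt3,0)$, $u_3=(0,1)$, $u_4=(0,\sqrt3)$ of $G^2$. Put $u_{rs}=u_r\wedge u_s$ and $\rho=u_{24}-3u_{13}$. Then
\[
v\wedge\sqrt3v=
\begin{cases}
k^2u_{12}-3l^2u_{34}+kl\rho&\text{if }v=(k,-l\sqrt3),\\
k^2u_{34}-3l^2u_{12}-kl\rho&\text{if }v=(l\sqrt3,-k).
\end{cases}
\]
The image of $\beta$ is therefore $\langle u_{12},u_{34},\rho\rangle$, a direct summand of rank $3$.
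\end{proof}

By Theorem~\ref{thm-GHK} all the groups are free, and
\begin{equation}\label{eq-ranks}
\rk H^1=1+L_1,\qquad\rk H^2=L_1+e.
\end{equation}
With Proposition~\ref{prop-lines}, this proves part 1 of Theorem~\ref{main}.

\section{Intersections of lines and $H^2(\Omega_\gamma)$}\label{sec-points}

\subsection{A formula for all parameters}\label{sub-formula}

We write $[\,\cdot\,]$ for $1$ or $0$ according to whether a statement holds. For $\eps=\pm1$, $x\in B$ and $y\in A$, define the four-letter word
\begin{align*}
w_\eps(x,y)=\bigl(&[x-b+\eps\sqrt3y\in B],\ [a-2y+\eps\sqrt3(b-x)\in A],\\
&[b-2x+\eps\sqrt3(a-y)\in B],\ [y-a+\eps\sqrt3x\in A]\bigr).
\end{align*}
We give each word a value $h$ as follows:
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
w&0000&1000,\ 0001&0110&\text{three $1$'s}&1111&\text{all others}\\ \hline
h(w)&1&1/2&-1/2&-1/4&-1/3&0\\ \hline
\end{array}
\]
Finally, set
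\[
S=3\sum_{\eps=\pm1}\ \sum_{(x,y)\in B\times A}h(w_\eps(x,y)),
\]
and let $\tau$ be the number of triples in $A^3$ with sum $\sqrt3b$, plus the number of triples in $B^3$ with sum $\sqrt3a$.

\begin{proposition}\label{prop-formula}
For every $\gamma$ we have $e=9|A|^2+12|A||B|+9|B|^2-3\tau+S$. Hence
\begin{equation}\label{eq-H2}
\rk H^2(\Omega_\gamma)=3|A|+3|B|+9|A|^2+12|A||B|+9|B|^2-3\tau+S.
\end{equation}
The formula for $e$ remains valid for the arrangement $\bigcup_j\{x_j\in B\}\cup\{y_j\in A\}$ defined by any finite sets $A=-A$ and $B=-B$ in $M$.
\end{proposition}
\begin{proof}
For a singular point $P\in\Pi/\Delta_0$, let $U$ be the set of vertices of the hexagon that correspond to the singular lines through $P$. Let $d_r$ be the number of pairs in $U$ at distance $r$. Let $t$ be the number of the triangles $\{x_0,x_1,x_2\}$, $\{y_0,y_1,y_2\}$ contained in $U$. We claim that
\begin{equation}\label{eq-local}
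|U|-1=d_2-t+d_3+[d_1>0](1-d_3).
\end{equation}
Indeed, a triangle that meets $U$ in $u\ge1$ vertices contributes $u-1$ to $d_2-t$. If $U$ meets only one triangle, the remaining terms vanish. If $U$ meets both, then either $d_1>0$ or $U$ is a pair of opposite vertices, and the remaining terms add up to $1$.

We sum \eqref{eq-local} over $P$. Corollary~\ref{cor-index} gives
\[
\sum d_2=9|A|^2+9|B|^2,\qquad\sum d_3=12|A||B|,\qquad\sum t=3\tau,
\]
where the last equality also uses the two sums in \eqref{eq-rel}.

We share the last term of \eqref{eq-local} equally among the $d_1$ adjacent pairs in $U$. Given such a pair, record as a word which of the other four vertices belong to $U$, going round the hexagon. Inspection of the sixteen words shows that $(1-d_3)/d_1$ is the value $h$ of this word.

By Corollary~\ref{cor-index}, there is exactly one point with $x_0=x$ and $y_1=y$. By \eqref{eq-rel}, its coordinates $x_2,y_0,x_1,y_2$ are the four expressions in $w_{+1}(x,y)$. Likewise, at the point with $x_0=-x$ and $y_2=-y$, the values $-x_1,-y_0,-x_2,-y_1$ are the four expressions in $w_{-1}(x,y)$. The other four adjacent pairs come from the shift $j\mapsto j+1$, which preserves \eqref{eq-rel}. So the last term of \eqref{eq-local} sums to $S$.
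\end{proof}

Formula \eqref{eq-H2} has two symmetries. Replacing $(b,x,\eps)$ by $(-b,-x,-\eps)$ leaves each word unchanged. Exchanging $(a,y)$ with $(b,x)$ reverses each word, and $h$ is invariant under reversal. We may therefore \emph{exchange $a$ and $b$ and change their signs}.

To evaluate the words, put
\[
I(k,m)=[ka+m\sqrt3b\in A],\qquad J(k,m)=[kb+m\sqrt3a\in B].
\]
These functions are unchanged under $(k,m)\mapsto(-k,-m)$. Substitution gives Table~\ref{tab-words}. If $A$ or $B$ has fewer than three elements, we keep one row for each distinct pair $(x,y)$.

\begin{table}[ht]
\[
\begin{array}{|c|c|cccc|}
\hline
\text{row}&(x,y)&\multicolumn{4}{c|}{\text{word}}\\ \hline
1&(b,a)&J(0,1)&1&1&I(0,1)\\
2&(b,0)&1&1&J(\eps,1)&I(\eps,1)\\
3&(0,a)&J(\eps,1)&I(\eps,1)&1&1\\
4&(0,0)&1&I(\eps,1)&J(\eps,1)&1\\ \hline
5&(b,-a)&J(0,1)&I(3,0)&J(\eps,2)&I(2\eps,1)\\
6&(0,-a)&J(\eps,1)&I(3\eps,1)&J(\eps,2)&I(2,0)\\
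7&(-b,a)&J(2\eps,1)&I(\eps,2)&J(3,0)&I(0,1)\\
8&(-b,0)&J(2,0)&I(\eps,2)&J(3\eps,1)&I(\eps,1)\\
9&(-b,-a)&J(2\eps,1)&I(3\eps,2)&J(3\eps,2)&I(2\eps,1)\\ \hline
\end{array}
\]
\caption{The words $w_\eps(x,y)$. In rows $2,3,5,7$ we have replaced $\eps$ by $-\eps$, which does not affect $S$.}\label{tab-words}
\end{table}

\subsection{At most two lines in some direction}

Here $2a=0$ or $2b=0$. By symmetry we assume $2b=0$. In the examples below, $\theta$ is any real number outside $\Q(\sqrt3)$.

\begin{proposition}\label{prop-few}
Suppose $2b=0$. Within each block of the following table, the rank of $H^2$ is given by the first condition that holds.
\[
\begin{array}{|c|l|r|r|c|c|}
\hline
\text{case}&\text{condition}&\tau&S&\rk H^2&\text{example of }\gamma\\ \hline
2a=0&a=b=0&2&-2&28&(0,0)\\
&a=0\text{ or }b=0&4&-3&63&(1/2,0)\\
&a=\sqrt3b&8&-8&100&(\sqrt3/2,1/2)\\
&\text{otherwise}&0&-3&129&(1/2,1/2)\\ \hline
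2a\ne0,&\sqrt3a=0&10&-6&102&(1/\sqrt3,0)\\
b=0&3a=0&9&-3&108&(1/3,0)\\
&4a=0\text{ or }2\sqrt3a=0&7&-3&114&(1/4,0)\\
&\text{otherwise}&7&3&120&(\theta,0)\\ \hline
2a\ne0,&\sqrt3a=0&4&-9&183&(1/\sqrt3,1/2)\\
b\ne0&\sqrt3a=b&6&-9&177&(\sqrt3/6,1/2)\\
&2a=\sqrt3b&6&-12&174&(\sqrt3/4,1/2)\\
&3a=\sqrt3b&2&0&198&(1/3+\sqrt3/2,1/2)\\
&3a=0&0&0&204&(1/3,1/2)\\
&2\sqrt3a\in B&0&-3&201&(\sqrt3/12,1/2)\\
&4a\in\{0,\sqrt3b\}&0&3&207&(1/4,1/2)\\
&\text{otherwise}&0&9&213&(\theta,1/2)\\ \hline
\end{array}
\]
\end{proposition}
\begin{proof}
Since $b=-b$, the words do not depend on $\eps$. Thus $S$ is six times the sum of $h$ over the rows that are kept.

\emph{First block.} If $a=b=0$, the only word is $1111$. If exactly one of $a,b$ is zero, there are two words, each with three $1$'s. If both are nonzero, we keep rows $1$ to $4$. They are all $1111$ if $a=\sqrt3b$, and they are $0110,1100,0011,1001$ otherwise. The polynomial part of \eqref{eq-H2} is $36$, $78$ or $132$, according to whether none, one or both of $a,b$ are nonzero.

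\emph{Second block.} The polynomial part is $138$, and we keep rows $3,4,6$. Put $u=[\sqrt3a=0]$ and $v=[2\sqrt3a=0]$. The words are
\[
(u,1,1,1),\qquad(1,1,u,1),\qquad(u,\,[3a=0\text{ or }4a=0],\,v,\,[3a=0]),
\]
and $\tau=7+2[3a=0]+u$. If $v=1$, then $6a=0$. This is incompatible with $4a=0$, and it forces $u=1$ when $3a=0$. The four entries follow.

\emph{Third block.} The polynomial part is $204$, and we keep rows $1$ to $6$. The element $c=\sqrt3b$ has order $2$, and we have
\begin{gather*}
J(k,m)=[m\sqrt3a\in B],\qquad I(k,1)=[c\in\{2a,\dots,(k+1)a\}]\quad(k=1,2,3),\\
I(0,1)=0,\qquad I(2,0)=[3a=0],\qquad I(3,0)=[3a=0\text{ or }4a=0],\\
\tau=6[2a=c]+2[3a=c]+4[\sqrt3a\in B].
\end{gather*}
The conditions $3a=0$, $3a=c$ and $4a\in\{0,c\}$ exclude one another, because they give $a$ order $3$, order $6$, and order $4$ or $8$ respectively. Each of them, combined with $2\sqrt3a\in B$, is equivalent to one of the first three conditions of the block: to $\sqrt3a=0$, $\sqrt3a=b$ and $2a=c$ respectively.

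If $\sqrt3a\in B$, all six words have three $1$'s. If $2a=c$, rows $1$ and $6$ are $0110$ and the other four have three $1$'s. In the remaining cases, rows $1$ to $4$ are $0110,1100,0011,1001$, and rows $5$ and $6$ are, in the order of the table,
\[
0001,0100;\quad 0100,0001;\quad 0010,0010;\quad 0100,0000\text{ or }0000,0100;\quad 0000,0000.
\]
This gives the stated values of $S$.
\end{proof}

\subsection{Three lines per direction: special families}

From now on $2a\ne0$ and $2b\ne0$, so that \eqref{eq-H2} reads
\begin{equation}\label{eq-288}
\rk H^2=288-3\tau+S.
\end{equation}
We introduce the groups of relations
\[
\Lambda_1=\{(k,m)\in\Z^2:ka+m\sqrt3b=0\},\qquad\Lambda_2=\{(k,m)\in\Z^2:kb+m\sqrt3a=0\}.
\]
Each vector $(k,1)$ in $\Lambda_1$ or in $\Lambda_2$ contributes $7,6,3,1$ to $\tau$ for $|k|=0,1,2,3$ respectively, and nothing else contributes.

Suppose first that one of these groups contains a vector $(k,1)$ with $|k|\le2$. By symmetry we may assume that $\sqrt3b$ is $0$, $a$ or $2a$. If $\sqrt3b=a$, then $(a,b)=(\sqrt3g,g)$ with $g=b$. If $\sqrt3b=2a$, then $(a,b)=(\sqrt3g,2g)$ with $g=\sqrt3a-b$.

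Let $n$ be the order of $a$ and $N$ the order of $g$. Since $3g=\sqrt3a$, either both are infinite or $N\in\{n,3n\}$. All these possibilities occur: take $g=\theta$, $g=1/n$ or $g=1/(n\sqrt3)$. In the case $\sqrt3b=2a$ we may assume $n\ge4$, since $n=3$ gives $\sqrt3b=-a$. Then $N\ge5$, because $2b\neq0$.

\begin{proposition}\label{prop-families}
Suppose $2a\ne0$ and $2b\ne0$. If $\sqrt3b=0$, the rank of $H^2$ is $216$ for $n=3$, it is $258$ for $n\in\{4,6\}$, and it is $276$ otherwise. In the other two families it is as follows.
\[
\begin{array}{|l|r|r|c|}
\hline
\multicolumn{4}{|c|}{\sqrt3b=a}\\ \hline
(n,N)&\tau&S&\rk H^2\\ \hline
(3,3)&18&-18&216\\
(3,9)&10&-9&249\\
(4,4)&14&-14&232\\
(4,12)&8&-3&261\\
(5,5)&10&-6&252\\
(5,15)&7&6&273\\
(6,6)&8&-6&258\\
(6,18)&7&9&276\\
(7,7),(8,8)&7&3&270\\
(9,9),(10,10)&7&9&276\\
\text{all others}&7&12&279\\ \hline
\end{array}
\quad
\begin{array}{|l|r|r|c|}
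\hline
\multicolumn{4}{|c|}{\sqrt3b=2a,\ n\ge4}\\ \hline
(n,N)&\tau&S&\rk H^2\\ \hline
(4,12)&6&-9&261\\
(5,5)&10&-6&252\\
(5,15)&4&3&279\\
(6,6)&3&-12&267\\
(6,18)&3&3&282\\
(7,7)&6&3&273\\
(8,8)&3&0&279\\
(9,9)&4&9&285\\
(10,10)&3&6&285\\
(7,21),(8,24)&3&12&291\\
(11,11),(12,12)&3&12&291\\
(14,14)&3&12&291\\
\text{all others}&3&15&294\\ \hline
\end{array}
\]
\end{proposition}
\begin{proof}
A congruence modulo $\infty$ will mean an equality.

If $\sqrt3b=0$, then $B$ is the kernel of $\sqrt3$ on $M$, which has order $3$. Hence
\[
I(k,m)=[k\equiv0,\pm1\ (n)],\qquad J(k,m)=[3m\equiv0\ (n)].
\]
For $n=3$, all the words are $1111$ and $\tau=18$. For $n\ne3$ we have $\tau=7$, and rows $1$ to $4$, $7$ and $8$ have three $1$'s. Rows $5,6,9$ are $0100$ for $n=4$, they are $0010$ for $n=6$, and they are $0000$ otherwise. So $S=-9$ for $n\in\{4,6\}$, and $S=9$ for the other $n\ne3$.

If $(a,b)=(\sqrt3g,g)$, then $\Lambda_1$ is given by $k+m\equiv0\ (n)$ and $\Lambda_2$ by $k+3m\equiv0\ (N)$. Moreover
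\[
I(k,m)=[k+m\equiv0,\pm1\ (n)],\qquad J(k,m)=[k+3m\equiv0,\pm1\ (N)].
\]
In Table~\ref{tab-words} we have $|k+m|\le5$ and $|k+3m|\le9$. Therefore $\tau$ and all the words are the same as for $n=N=\infty$ once $n\ge7$ and $N\ge11$. The twelve remaining pairs are those listed.

If $(a,b)=(\sqrt3g,2g)$, then $\Lambda_1$ is given by $k+2m\equiv0\ (n)$ and $\Lambda_2$ by $2k+3m\equiv0\ (N)$. Moreover
\[
I(k,m)=[k+2m\equiv0,\pm1\ (n)],\qquad J(k,m)=[2k+3m\equiv0,\pm2\ (N)].
\]
Now $|k+2m|\le7$, and $|2k+3m|$ is either at most $9$ or equal to $12$. Therefore $\tau$ and all the words are the same as for $n=N=\infty$ once $n\ge9$ and $N$ is $13$ or at least $15$. The fourteen remaining pairs are those listed.

In both families, each entry is obtained by substituting these congruences into Table~\ref{tab-words} and applying \eqref{eq-288}.
\end{proof}

\begin{example}
We display three of these substitutions. Each line lists rows $1$ to $9$, first for $\eps=1$ and then for $\eps=-1$.
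\[
\begin{array}{|c|l|r|}
\hline
\text{case}&\text{words}&S\\ \hline
\sqrt3b=a,&0111\ 1100\ 0011\ 1001\ 0000\ 0000\ 0001\ 0000\ 0000&\\
n=\infty&0111\ 1101\ 0111\ 1101\ 0001\ 0000\ 1101\ 0111\ 1101&12\\ \hline
\sqrt3b=a,&1111\ 1110\ 1011\ 1011\ 1111\ 1110\ 1111\ 0100\ 1111&\\
n=N=4&1111\ 1101\ 0111\ 1101\ 1111\ 0010\ 1111\ 0111\ 1111&-14\\ \hline
\sqrt3b=2a,&0110\ 1100\ 0011\ 1001\ 0000\ 0000\ 0000\ 0000\ 0000&\\
n=\infty&0110\ 1101\ 0111\ 1101\ 0001\ 0100\ 0000\ 0001\ 0111&15\\ \hline
\end{array}
\]
\end{example}

\subsection{Three lines per direction: the general case}

We call the vectors $(1,0)$, $(2,0)$ and $(k,1)$ with $|k|\le2$ \emph{forbidden}. It remains to treat the parameters for which neither $\Lambda_1$ nor $\Lambda_2$ contains a forbidden vector. We give weights to thirteen further vectors:
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
(3,0)&(4,0)&(\pm3,1)&(\pm4,1)&(0,2)&(\pm1,2)&(\pm2,2)&(\pm3,2)&(\pm4,2)\\ \hline
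3&2&3&1&4&2&3&1&1\\ \hline
\end{array}
\]
Let $\mu(\Lambda)$ be the total weight of those that lie in $\Lambda$. We also put
\[
\Lambda'=\langle(4,0),(2,2)\rangle,\qquad\Lambda''=\langle(6,0),(3,1)\rangle.
\]

\begin{proposition}\label{prop-general}
Suppose that neither $\Lambda_1$ nor $\Lambda_2$ contains a forbidden vector. If $\Lambda_1=\Lambda_2=\Lambda'$, then $\rk H^2=276$. If $\Lambda_1=\Lambda_2=\Lambda''$, then $\rk H^2=267$. In all other cases
\[
\rk H^2=315-3\mu(\Lambda_1)-3\mu(\Lambda_2),\qquad\text{and}\qquad\mu(\Lambda_1)+\mu(\Lambda_2)\le16.
\]
\end{proposition}

We refer to the first two cases as \emph{exceptional}. The proof needs two lemmas, both under the hypothesis of the proposition. They rest on the following implications, obtained by multiplying a relation by $\sqrt3$:
\begin{equation}\label{eq-transfer}
(k,m)\in\Lambda_1\ \Rightarrow\ (3m,k)\in\Lambda_2,\qquad(k,m)\in\Lambda_2\ \Rightarrow\ (3m,k)\in\Lambda_1.
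\end{equation}

\begin{lemma}\label{lem-single}
Outside the exceptional cases, each word in rows $5$ to $9$ contains at most one $1$.
\end{lemma}
\begin{proof}
Any subgroup of $\Z^2$ that strictly contains $\Lambda'$ or $\Lambda''$ contains a forbidden vector. So a case is exceptional as soon as $\Lambda_1\cap\Lambda_2$ contains $\Lambda'$ or $\Lambda''$. By symmetry it suffices to treat rows $5,6,9$ with $\eps=1$.

In rows $5$ and $6$, the letters $J(0,1)$ and $J(1,1)$ vanish. The other three letters can be $1$ only because of relations of the respective forms
\[
(j,0)\in\Lambda_1,\qquad(j',1)\in\Lambda_1,\qquad(k,2)\in\Lambda_2,
\]
with $j,j'\in\{3,4\}$ and $k\in\{0,1,2\}$. By \eqref{eq-transfer}, the third relation gives $(6,k)\in\Lambda_1$. We consider the three pairs.
\begin{enumerate}
\item[(a)] The first two relations give the forbidden vector $(j'-j,1)$.
\item[(b)] Suppose that the first and third hold. If $j=3$, then $(0,3)\in\Lambda_2$, which gives the forbidden vector $(-k,1)$. If $j=4$, then $(2,k)\in\Lambda_1$, so $k=2$. Now $\Lambda_1$ contains $(4,0)$ and $(2,2)$, while $\Lambda_2$ contains $(0,4)$ and $(2,2)$. Both contain $\Lambda'$.
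\item[(c)] Suppose that the second and third hold. Then $(6-kj',0)\in\Lambda_1$. If $j'=4$, this gives $(2,0)\in\Lambda_1$ for $k=1,2$, and $(-2,1)\in\Lambda_1$ for $k=0$. If $j'=3$, then $(3,3)\in\Lambda_2$, so $(3-k,1)\in\Lambda_2$, and hence $k=0$. Now both groups contain $(3,1)$ and $(6,0)$, so both contain $\Lambda''$.
\end{enumerate}

In row $9$, a letter $1$ comes from $(3,1)$, or from some $(k,2)$ with $k\in\{2,3,4\}$, lying in one of the two groups. Suppose that $(3,1)\in\Lambda_1$, so that $(3,3)\in\Lambda_2$. Then neither group contains such a $(k,2)$, since $(k-3,1)$ and $(3-k,1)$ are forbidden. If also $(3,1)\in\Lambda_2$, then $(0,2)\in\Lambda_2$ and we are in case (c). The case $(3,1)\in\Lambda_2$ is symmetric.

Finally, suppose that $(k,2)\in\Lambda_1$ and $(k',2)\in\Lambda_2$ with $k,k'\in\{2,3,4\}$. Then $\Lambda_1$ contains
\[
2(k,2)-(6,k')=(2k-6,\,4-k').
\]
This excludes $k'=3$, and by symmetry $k=3$. It then excludes $k'=4$, and by symmetry $k=4$. So $k=k'=2$. Hence $(4,0)=(6,2)-(2,2)\in\Lambda_1$, and we are in case (b).
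\end{proof}

\begin{lemma}\label{lem-bound}
Outside the exceptional cases, $\mu(\Lambda_1)+\mu(\Lambda_2)\le16$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be one of the two groups, and let $(n,0)$ generate its intersection with $\Z\times\{0\}$, with $n=\infty$ if this intersection is trivial. For fixed $m$, the integers $k$ with $(k,m)\in\Lambda$ form at most one class modulo $n$.

If $\Lambda$ contains $(3,1)$ or $(-3,1)$, then $n\ge6$. For $n=6$ we have $\Lambda=\Lambda''$ and $\mu=10$, and for $n\ge7$ we have $\mu\le6$. If $\Lambda$ contains $(4,1)$ or $(-4,1)$ but neither of the previous vectors, then $n\ge8$ and $\mu\le6$. If it contains none of these four vectors, then $\mu\le9$ for $n=3$, $\mu\le8$ for $n=4$, and $\mu\le4$ for $n\ge5$. Thus $\mu(\Lambda)>6$ requires one of the following:
\begin{enumerate}
\item[(i)] $\Lambda=\Lambda''$;
\item[(ii)] $n\in\{3,4\}$, and $\Lambda$ contains a vector $(k,2)$.
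\end{enumerate}

We may assume $\mu(\Lambda_1)\ge9$. Then $\Lambda_1$ equals $\Lambda''$ or contains $(3,0)$, so $\Lambda_2$ contains $(3,3)$ or $(0,3)$. If $\Lambda_2$ satisfied (ii), it would contain a vector $(l,1)$, and reducing $l$ modulo $3$ or $4$ would give a forbidden vector. If $\Lambda_2=\Lambda''$, then $(0,3)\notin\Lambda_2$, so $\Lambda_1=\Lambda''$ and the case is exceptional. Hence $\mu(\Lambda_2)\le6$, while $\mu(\Lambda_1)\le10$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-general}]
Rows $1$ to $4$ are always $0110,1100,0011,1001$. For $\Lambda_1=\Lambda_2=\Lambda'$, rows $5$ to $9$ are $0110,0010,0110,0100,0110$, so $S=-12$ and $\tau=0$. For $\Lambda_1=\Lambda_2=\Lambda''$ they are $0011,0110,1100,0110,1001$, so $S=-9$ and $\tau=4$. This gives the ranks $276$ and $267$.

Now suppose that the case is not exceptional. If the ten words of rows $5$ to $9$ are all $0000$ and $\tau=0$, then $S=27$ and the rank is $315$. By Lemma~\ref{lem-single}, the effects of the letters $1$ in these words add up. A $1$ in a middle position lowers the rank by $3$, and a $1$ at an end lowers it by $3/2$.

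Since $|A|=3$, we have
\[
I(k,m)=\sum_{|l-k|\le1}[(l,m)\in\Lambda_1],
\]
and likewise for $J$ and $\Lambda_2$. We can therefore read the cost of each relation from Table~\ref{tab-words}, in units of $3$.
\begin{itemize}
\item The vector $(4,0)$ produces two middle letters, and $(3,0)$ produces two middle letters and two end letters.
\item Each of $(\pm4,1)$ produces one middle letter. Each of $(\pm3,1)$ produces one middle letter and two end letters, and adds $1$ to $\tau$.
\item The vector $(k,2)$ produces $4,2,3,1,1$ middle letters for $|k|=0,1,2,3,4$.
\end{itemize}
These costs are the weights that define $\mu$. The bound is Lemma~\ref{lem-bound}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Up to the symmetries, Propositions~\ref{prop-few}, \ref{prop-families} and~\ref{prop-general} cover every $\gamma$. This proves part 2, and it shows that no ranks occur other than those in part 3.

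All the values in Propositions~\ref{prop-few} and~\ref{prop-families} are attained. The only values of part 3 missing from these two propositions are attained at the following parameters, where $1,\theta,\theta'$ are linearly independent over $\Q(\sqrt3)$:
\[
\begin{array}{|c|c|c|c||c|c|c|c|}
\hline
\gamma&\mu(\Lambda_1)&\mu(\Lambda_2)&\rk H^2&\gamma&\mu(\Lambda_1)&\mu(\Lambda_2)&\rk H^2\\ \hline
(\theta,\theta')&0&0&315&(\theta,\sqrt3/6)&4&0&303\\
(\sqrt3\theta,4\theta)&1&0&312&(1/4,1/3)&2&3&300\\
(1/4,\theta)&2&0&309&(1/3,1/3)&3&3&297\\
(1/3,\theta)&3&0&306&(1/3,\sqrt3/18)&9&0&288\\ \hline
\end{array}
\]
This proves part 3.

Up to sign, every nonzero vector with $|k|\le4$ and $|m|\le2$ is either forbidden or has positive weight. A forbidden relation gives rank at most $294$, and a relation of positive weight gives rank at most $312$. This proves part 4.
\end{proof}

\section{Discussion}\label{sec-disc}

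We now explain the disagreement with \cite{BGL}, where up to $24$ orbits of lines are found. The bound $L_1\le18$ can be seen without coordinates. The $36$ standard facets form $18$ pairs, and the two facets of a pair differ by an element of $\Gamma$. The sections of one facet by the planes $\sigma^{-1}(\delta-\gamma)$ span lines that also differ by elements of $\Gamma$. So each pair gives one orbit. For the generalized Penrose tilings the same count gives $\binom53=10$ orbits, in agreement with the known value \cite[Section~1.4]{BGL}.

In the proof of \cite[Lemma~23]{BGL}, the position in $F$ of a point of a horizontal standard facet is written as $\pi_F(v)+(\alpha_1+\alpha_2,\alpha_3)$, with $\alpha_i\in[0,1]$. This is correct when the edges leaving the vertex $v$ point rightwards and upwards. For leftward or downward edges a sign must be reversed, and $\gamma_1$ or $\gamma_2$ must then be replaced by its negative. Without this change, opposite facets are assigned lines that are opposite to each other, and in general inequivalent. This is the origin of the sign $\pm$ in \cite[Proposition~24]{BGL}.

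There is a second difference, which affects the special parameters. In \cite[Section~3.2]{BGL} the group $\Delta_0$ is taken to be the projection of all of $\Z^6$ onto $F^\perp$. The stabilizer of $F^\perp$ is the projection of $L$, a subgroup of index $9$. As an example of the combined effect, at $\gamma=(1/\sqrt3,0)$ the ranks are $13$ and $102$, whereas \cite{BGL} gives $10$ and $65$.

The lines listed in \cite[Corollary~26]{BGL} still form an arrangement to which Theorem~\ref{thm-GHK} applies. With $\zeta=e^{i\pi/6}$, they are the translates under $\frac1{\sqrt3}\Z[\zeta]$ of
\begin{equation}\label{eq-24}
\begin{aligned}
&\pm\tfrac1{\sqrt3}(\gamma_1\zeta^{s}+\gamma_2\zeta^{t+1})+\R\zeta^t,&&t=0,2,4,\quad s\in\{t,t+2\},\\
&\pm\tfrac1{\sqrt3}(\gamma_2\zeta^{s}+\gamma_1\zeta^{t+1})+\R\zeta^t,&&t=1,3,5,\quad s\in\{t+4,t+6\}.
\end{aligned}
\end{equation}
For this arrangement the conjectured ranks are correct.

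\begin{proposition}\label{prop-564}
For every $\gamma$, the arrangement \eqref{eq-24} satisfies $1+L_1\le25$ and $L_1+e\le564$. Equality holds in both when $1,\gamma_1,\gamma_2$ are linearly independent over $\Q(\sqrt3)$.
\end{proposition}
\begin{proof}
Put $\ell_t(z)=2\sqrt3\operatorname{Im}(z\zeta^{-t})$. The coordinates $(X,Y)=(\ell_0,-\ell_1)$ identify $\frac1{\sqrt3}\Z[\zeta]$ with $G^2$. Since $\ell_{t-1}+\ell_{t+1}=\sqrt3\ell_t$, the forms $\ell_0,\dots,\ell_5$ are those of \eqref{eq-six}, up to sign. So Proposition~\ref{prop-formula} applies, with $a=b=0$ and with the sets
\[
A=\{\pm\gamma_1,\ \pm(\gamma_1+\sqrt3\gamma_2)\},\qquad B=\{\pm\gamma_2,\ \pm(\gamma_2+\sqrt3\gamma_1)\}.
\]

Suppose first that $1,\gamma_1,\gamma_2$ are independent. Then $|A|=|B|=4$. Also $\tau=0$, because a sum of three signs is never zero. Consider the eight words $w_{+1}(x,y)$ with $x\in\{\gamma_2,\gamma_2+\sqrt3\gamma_1\}$. The pairs
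\[
(\gamma_2,\gamma_1),\qquad(\gamma_2,-\gamma_1-\sqrt3\gamma_2),\qquad(\gamma_2+\sqrt3\gamma_1,-\gamma_1)
\]
give $1001$, $0011$ and $1100$, and the other five give $0000$. The remaining words are obtained from these by changing signs. Hence $S=3\cdot4\cdot5=60$ and $e=30\cdot16+60=540$. Since $L_1=24$, both equalities hold.

For arbitrary $\gamma$, order the six directions. For each orbit of lines, count the orbits of points on it that lie on a line of an earlier direction. The sum of these counts is $e$. The intersection points of two of the $24$ labelled orbits in \eqref{eq-24} are the classes of $\Phi\gamma+\kappa$ modulo $G^2$. Here $\Phi$ is a matrix over $\Q(\sqrt3)$, the vector $\kappa$ runs over a finite subset of $\Q(\sqrt3)^2$, and neither depends on $\gamma$.

If two such points coincide at an independent parameter, then their matrices agree and their constants agree modulo $G^2$. They therefore coincide at every parameter. So each count is largest at the independent parameters. When two labelled orbits coincide, a term is simply dropped from the sum. Thus $e\le540$ and $L_1\le24$ for all $\gamma$.
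\end{proof}

\end{document}
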